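\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Syzygy gap fractals over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monsky and Teixeira proved that the colength functions of Hilbert--Kunz theory in two variables are $p$-fractals when the ground field is finite. We show that this hypothesis cannot be removed: in every characteristic there is a binary form whose colength function is not a $p$-fractal. For syzygy gap fractals attached to $n$ linear forms, the theorem holds over all fields exactly when $n\leq 4$. We also extend Han's closed formula from three linear forms to any number of generic ones.
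\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, let $S=k[x,y]$, and let $q$ run through the powers of $p$. The Hilbert--Kunz function of a hypersurface such as $z^D=f(x,y)$ is governed by the colength function
$$
\varphi_f(a/q):=q^{-2}\dim_k S/(x^q,y^q,f^a),\qquad 0\leq a\leq q .
$$
The difference $1-\varphi_f$ is the $F$-signature function of $f$ \cite{BST}. When $f$ is homogeneous it is natural to let the exponents of its factors vary independently. Given pairwise prime linear forms $\ell_1,\ldots ,\ell_n$ and an ideal $I=(U,V)$ generated by two coprime forms, put $\ell^a=\prod \ell_i^{a_i}$ and
$$
\varphi_I(a/q):=q^{-2}\dim_k S/(U^q,V^q,\ell^a),\qquad a\in\{0,\ldots ,q\}^n .
$$
Up to a polynomial, $4\varphi_I$ is the square of a function $\delta$ called a syzygy gap fractal. A $\qq$-valued function $\varphi$ on $([0,1]\cap\zz[1/p])^n$ is a \emph{$p$-fractal} if its magnifications
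$$
w\mapsto \varphi\big((b+w)/q\big),\qquad b\in\{0,\ldots ,q-1\}^n,
$$
taken for all $q$, span a finite-dimensional vector space over $\qq$.

Han found a closed formula for $\delta$ when $I=(x,y)$ and $n=3$ \cite{Han}. Monsky gave another proof using Mason's theorem, together with a bound for the local maxima of $\delta$ for any $n$ \cite{MonskyMason}, and he studied four forms with equal exponents in \cite{MonskyQuartic}. Teixeira extended the bound to all $I$ and developed the structure theory of $\delta$ \cite{Teixeira}, which he and Hern\'andez applied to $F$-thresholds \cite{HT}. The basic general result is the theorem of Monsky and Teixeira that $\varphi_f$ and $\varphi_I$ are $p$-fractals when $k$ is finite, even without homogeneity. It is the source of their rationality theorem for Hilbert--Kunz series \cite{MT1,MT2}. In three variables the $p$-fractal property fails already over $\ff_2$, see Truong \cite{Truong}.

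The proof of Monsky and Teixeira rests on the finiteness of a set of ideal classes, and this is lost when the coefficients are transcendental. To our knowledge it has remained open whether their theorem holds over every field. We answer this question in the negative, and find the number of linear forms at which it begins to fail.

We start with a positive result. Suppose that $I=(x,y)$ and that the $\ell_i$ are \emph{generic}, meaning that $n\geq 3$ and their cross-ratios generate a field of transcendence degree $n-3$ over $\ff_p$. Write $|w|=\sum |w_i|$. Theorem \ref{generic} says that
$$
\delta(w)=\max\Big\{\,0,\;\; |w|-2,\;\; \sup_{q,\ |a|\ {\rm odd}}\big(1/q-|w-a/q|\big)\Big\}.
$$
For $n=3$ the hypothesis is empty and this is Han's theorem. The formula gives the Hilbert--Kunz multiplicities of the corresponding surfaces $z^D=\ell^m$. It comes from a refinement of Monsky's bound, Corollary \ref{trdeg}, in which each independent transcendental among the cross-ratios lowers the bound by one.

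Next, Theorem \ref{four} says that for $n\leq 4$ the function $\varphi_I$ is a $p$-fractal for every $I$ and every field. The same holds for generic forms in any number, by Proposition \ref{genericfractal}.

The last two sections contain the counterexamples. They exist for every $p$, and are defined over a field $\ff_r(u)$ with $\ff_r$ finite and $u$ transcendental. Theorem \ref{five} gives, for each $n\geq 5$, linear forms and an ideal for which $\varphi_I$ is not a $p$-fractal. Theorem \ref{binary} gives a binary form $f$ for which $\varphi_f$ is not a $p$-fractal. Among algebraically closed fields, therefore, the theorem of Monsky and Teixeira holds only for $\overline{\ff}_p$.

Throughout, we view syzygies as vector bundles, as Brenner \cite{Brenner} and Trivedi \cite{Trivedi} do. A magnification is then a Frobenius pullback of a quasiparabolic bundle on $\pp^1$, followed by elementary transformations. The positive results come from differentiating the destabilizing subbundle, both along $\pp^1$ and with respect to the marked points. For the negative results we choose the marked points so that suitable magnifications move one parabolic line at a time, and then use these moves to multiply.

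Our binary form has large degree and repeated factors. We do not know whether it can be taken squarefree, nor whether five linear forms suffice for the particular ideal $(x,y)$.

\section{Frobenius pullbacks of quasiparabolic bundles}
\label{sec-bundles}

Colengths and splitting types do not change under field extension, so we take $k$ algebraically closed and enlarge it when convenient. The letters $q$ and $Q$, with or without decorations, denote powers of $p$. Fix distinct points $t_1,\ldots ,t_n\in k$ of $X=\pp^1$, put $\ell_i=x-t_iy$, and use $x$ also for the affine coordinate. Let $\eps_1,\ldots ,\eps_n$ be the standard basis of $\zz^n$.

The \emph{gap} of a bundle $E\cong\Oo(c)\oplus\Oo(c')$ is $\gamma(E):=|c-c'|$. It equals $2\mu-\deg E$, where $\mu$ is the largest degree of an invertible subsheaf. Passing to a subsheaf of colength one lowers $\mu$ by $0$ or $1$, so it changes the gap by $+1$ or $-1$ respectively.

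A \emph{quasiparabolic bundle} is a rank two bundle $E$ with a line $P_i\subset E_{t_i}$ for each $i$. Let $F_q$ be the absolute $q$-th power Frobenius of $X$. Near $t_i$ choose a basis $e_1,e_2$ of $E$ such that $e_1$ spans $P_i$. For $a\in\{0,\ldots ,q\}^n$ let $E(q,a)\subset F_q^*E$ be the subsheaf generated near $t_i$ by
$$
F_q^*e_1\quad\mbox{and}\quad (x-t_i)^{a_i}F_q^*e_2,
$$
and equal to $F_q^*E$ elsewhere. Another choice of basis changes $F_q^*e_1$ by a unit and by a multiple of $(x-t_i)^qF_q^*e_2$. Hence the subsheaf is well defined. If $a_i<q$, so is the line spanned by $F_q^*e_1$ in its fiber at $t_i$. Thus $E(q,b)$ is again quasiparabolic when all $b_i<q$, and we call it a \emph{magnification} of $E$. The local bases show that
\begin{equation}
\label{compose}
E(q,b)(q',c)=E(qq',q'b+c),\qquad E(pq,pa)=F_p^*E(q,a),
\end{equation}
and that the first identity respects the lines when all $c_i<q'$.

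We may therefore define
$$
\delta_E(a/q):=q^{-1}\gamma(E(q,a)).
$$
This function is unchanged by twisting $E$. It satisfies $|\delta_E(w)-\delta_E(w')|\leq |w-w'|$, so it extends by continuity to $[0,1]^n$. By \eqref{compose},
\begin{equation}
\label{magnify}
\delta_{E(q,b)}(w)=q\,\delta_E\big((b+w)/q\big).
\end{equation}

Coprime forms $U,V$ of degrees $d_1,d_2$ give a surjection from $E=\Oo(-d_1)\oplus\Oo(-d_2)$ to $\Oo$. Take its kernel at $t_i$ as $P_i$. For any nonzero form $G$, the sheaf of syzygies of $(U^q,V^q,G)$ is the inverse image of $\Oo(-\dv G)$ in $F_q^*E$. Denote its gap by $\gamma(U^q,V^q,G)$. For $G=\ell^a$ this sheaf is $E(q,a)$, so $\delta_E$ is the syzygy gap fractal of $I=(U,V)$. The Hilbert series of a free resolution gives \cite[Proposition 2.2]{Teixeira}
\begin{equation}
\label{colength}
4\varphi_I(w)=\delta_E(w)^2+2(d_1+d_2)|w|-|w|^2-(d_1-d_2)^2 .
\end{equation}
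In particular $\varphi_I$ is a $p$-fractal if and only if $\delta_E^2$ is. For a bundle coming from an ideal, the expression $q^{-1}\gamma(U^q,V^q,\ell^a)$ extends $\delta_E$ to all $w\geq 0$. The Lipschitz bound and \eqref{colength} remain valid there.

\begin{lemma}
\label{finite}
Let $W$ be a finite-dimensional space of $\qq$-valued functions on $([0,1]\cap\zz[1/p])^n$, and let $C>0$. There are only finitely many functions $\psi$ with $\psi^2\in W$, $0\leq\psi\leq C$, and $q\psi(a/q)\in\zz$ for all $q$ and $a$.
\end{lemma}
\begin{proof}
An element of $W$ is determined by its values on some fixed finite set. At each point of that set, $\psi$ has finitely many possible values.
\end{proof}

If $E$ has gap $\gamma\geq 1$, twist it so that $E=\Oo\oplus\Oo(\gamma)$. Let $\Sigma$ be the set of $i$ for which $P_i$ is not the fiber of $\Oo(\gamma)$, and write $P_i=\langle (1,s_i)\rangle$ for $i\in\Sigma$. The automorphisms of $E$ act by
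\begin{equation}
\label{aut}
s_i\mapsto cs_i+R(t_i),\qquad c\in k^*,\quad R\in k[x],\quad \deg R\leq\gamma .
\end{equation}
For $\gamma=1$ this is the parametrization used in \cite[\S 3]{LSS}.

\begin{lemma}
\label{criterion}
The function $\delta_E^2$ is a $p$-fractal if and only if the magnifications $E'$ of $E$ with $\gamma(E')<n$ give only finitely many functions $\delta_{E'}$.
\end{lemma}
\begin{proof}
These functions are bounded by $2n$, so necessity follows from \eqref{magnify} and Lemma \ref{finite}. If instead $E'$ has gap $\gamma\geq n$, then by \eqref{aut} and interpolation we can make all $s_i$ zero. Each $E'(q,a)$ is then the direct sum of its intersections with the two summands, so
$$
\delta_{E'}(w)=\Big|\gamma+\sum_{i\notin\Sigma}w_i-\sum_{i\in\Sigma}w_i\Big| .
$$
The square is a polynomial of degree two. Sufficiency now follows from \eqref{magnify}.
\end{proof}

Over a finite field there are only finitely many quasiparabolic bundles of bounded gap, up to twist. This is the argument of Monsky and Teixeira in the present setting.

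\section{Peaks and apparent singularities}
\label{sec-peaks}

Following Monsky and Teixeira \cite{MonskyMason,Teixeira}, we reconstruct $\delta_E$ from its local maxima.

\begin{definition}
Let $q>1$ and $a\in\{0,\ldots ,q\}^n$, and suppose that $J:=\{i:\ p\nmid a_i\}$ is nonempty. The pair $(q,a)$ is a \emph{peak} of $E$, of \emph{level} $q$ and \emph{height} $\gamma(E(q,a))$, if
$$
\gamma(E(q,a\pm\eps_i))<\gamma(E(q,a))
$$
for all $i\in J$ and both signs.
\end{definition}

\begin{lemma}
\label{climb}
If every peak of $E$ has height one, then
$$
\delta_E(w)=\max\Big\{0,\ \max_{v\in\{0,1\}^n}\big(\delta_E(v)-|w-v|\big),\ \sup\big(1/q-|w-a/q|\big)\Big\},
$$
where the supremum is over all $q$ and $a\in\{0,\ldots ,q\}^n$ with $q\gamma(E)+|a|$ odd. In particular $\delta_E$ is determined by its values at the vertices of the cube.
\end{lemma}
\begin{proof}
The gap of a bundle has the parity of its degree, so $\delta_E(a/q)\geq 1/q$ when $q\gamma(E)+|a|$ is odd. The Lipschitz bound gives the inequality $\geq$.

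For the opposite inequality we may assume, by continuity, that $w=a/q$ with $q$ minimal. If $q>1$ and $(q,a)$ is not a peak, then for some $i\in J$ one of the points $w'=(a\pm\eps_i)/q$ satisfies $\delta_E(w')=\delta_E(w)+|w-w'|$. It lies in the cube because $0<a_i<q$. Write $w'$ with minimal denominator and repeat. The denominators never increase, so each step raises $\delta_E$ by at least $1/q$, and the process stops. It ends at a point $w''$ which is a vertex or comes from a peak, and $\delta_E(w)\leq\delta_E(w'')-|w-w''|$. Since peaks have height one, the right side is one of the terms in the formula.
\end{proof}

To bound the height of a peak we use the canonical connection on a Frobenius pullback. It induces an $\Oo_X$-linear map from the destabilizing subbundle to the quotient twisted by logarithmic differentials. The zeros of this map are the apparent singularities, as in \cite[\S 5]{LSS}. Derivations of the ground field also act on the pullback, so moving the $t_i$ is an isomonodromic deformation. The next proposition is an analogue of Heu's theorem on the behavior of rank two bundles along such deformations over the complex numbers \cite{Heu}. In coordinates it is a computation with Wronskians.

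Write $E=\Oo(-d_1)\oplus\Oo(-d_2)$, trivialized over the affine line by setting $y=1$, and $P_i=\langle(\alpha_i,\beta_i)\rangle$.

\begin{proposition}
\label{height}
Suppose $(q,a)$ is a peak of height $\Delta$. Let $K\subset k$ be a subfield containing the $t_i$, such that all $\alpha_i^q$ and $\beta_i^q$ belong to $K^p$. Let $\rho$ be the dimension of the space of vectors $(\partial t_1,\ldots ,\partial t_n)\in K^n$, where $\partial$ runs through the derivations of $K$. Then
$$
\Delta\leq n+1-\rho .
$$
\end{proposition}
\begin{proof}
Write $E(q,a)\cong\Oo(-m)\oplus\Oo(-m-\Delta)$, so that $2m+\Delta=q(d_1+d_2)+|a|$. A nonzero section of $E(q,a)\otimes\Oo(m)$ is a pair of polynomials $(A,B)$ in $x$, with $\deg A\leq m-qd_1$ and $\deg B\leq m-qd_2$, such that
$$
W_i:=\beta_i^qA-\alpha_i^qB=(x-t_i)^{a_i}R_i
$$
for polynomials $R_i$. These linear conditions are defined over $K$, so we may take $A,B\in K[x]$.

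Let $i\in J$. If $R_i(t_i)$ were zero, then $(A,B)$ would be a section of $E(q,a+\eps_i)\otimes\Oo(m)$. If $A$ and $B$ both vanished at $t_i$, then $(A,B)/(x-t_i)$ would be a section of $E(q,a-\eps_i)\otimes\Oo(m-1)$. In either case a neighboring gap would be $\Delta+1$, so at a peak neither case occurs.

Let $D$ be either $d/dx$ or a derivation $\partial$ of $K$ acting on coefficients. It kills the $\alpha_i^q$ and $\beta_i^q$. Put
$$
\omega_D:=B\,DA-A\,DB,\qquad\mbox{so that}\quad \deg\omega_D\leq |a|-\Delta .
$$
If $\beta_i\neq 0$ then $\beta_i^q\omega_D=B\,DW_i-W_i\,DB$. For $a_i>0$ this gives
\begin{equation}
\label{local}
\omega_D\equiv c_i\,(x-t_i)^{a_i-1}D(x-t_i)\pmod{(x-t_i)^{a_i}},
\end{equation}
where $c_i=a_iB(t_i)R_i(t_i)/\beta_i^q$ does not depend on $D$. We have $c_i=0$ for $i\notin J$. For $i\in J$ we have $c_i\neq 0$, because $B(t_i)=0$ together with $W_i(t_i)=0$ would force $A(t_i)=0$. If $\beta_i=0$, the same conclusions follow by exchanging the roles of $A$ and $B$.

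Every $\omega_D$ is therefore divisible by
$$
\Pi:=\prod_{i\in J}(x-t_i)^{a_i-1}\prod_{i\notin J}(x-t_i)^{a_i},
$$
which has degree $|a|-\#J$. Write $\omega_{d/dx}=\Pi g$ and $\omega_\partial=\Pi g_\partial$. The polynomials $g$ and $g_\partial$ have degree at most $\#J-\Delta$, and \eqref{local} says that
$$
g(t_i)\neq 0,\qquad \partial t_i=-g_\partial(t_i)/g(t_i)\qquad (i\in J).
$$
In particular $\#J-\Delta\geq 0$. Since $g$ does not depend on $\partial$, the vectors $(\partial t_i)_{i\in J}$ lie in a space of dimension at most $\#J-\Delta+1$. The other coordinates contribute at most $n-\#J$, so $\rho\leq n-\Delta+1$.
\end{proof}

\begin{corollary}
\label{trdeg}
Suppose $I=(x,y)$ and $n\geq 3$. If the cross-ratios of the $t_i$ generate a field of transcendence degree $\tau$ over $\ff_p$, then every peak has height at most $n-2-\tau$.
\end{corollary}
\begin{proof}
The ideals $(x^q,y^q)$ are invariant under linear substitutions. After enlarging $k$ and applying a generic one, $K=\ff_p(t_1,\ldots ,t_n)$ has transcendence degree $\tau+3$. As $\ff_p$ is perfect, the derivations of $K$ form a space of that dimension, and they are determined by their values on the $t_i$. Thus $\rho=\tau+3$. The lines $P_i=\langle(1,-t_i)\rangle$ are defined over $K$ and $q>1$, so Proposition \ref{height} applies.
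\end{proof}

For $\tau=0$ this is the bound of \cite{MonskyMason}.

\section{The generic case}
\label{sec-generic}

When $\tau=n-3$, the only peaks are those forced by parity.

\begin{theorem}
\label{generic}
Suppose $I=(x,y)$ and $\ell_1,\ldots ,\ell_n$ are generic. Then for $w\in[0,1]^n$ the syzygy gap fractal is
$$
\delta(w)=\max\Big\{0,\ |w|-2,\ \sup\big(1/q-|w-a/q|\big)\Big\},
$$
where the supremum is over all $q\geq 1$ and all $a\in\{0,\ldots ,q\}^n$ with $|a|$ odd. The colength function is $\varphi_I(w)=|w|-\frac14|w|^2+\frac14\delta(w)^2$.
\end{theorem}
\begin{proof}
By Corollary \ref{trdeg} we may use Lemma \ref{climb}, with $\gamma(E)=0$. At a vertex $v$, the gap of $(x,y,\ell^v)$ is $0$ if $|v|=0$, is $1$ if $|v|=1$, and is $|v|-2$ otherwise. The vertices with $|v|=1$ occur in the supremum, with $q=1$. Those with $|v|\geq 2$ contribute $|v|-2-|w-v|\leq |w|-2$. Conversely $\delta(w)\geq|w|-2$, because of the Koszul syzygy between $x^q$ and $y^q$. This proves the first formula, and the second is \eqref{colength}.
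\end{proof}

\begin{corollary}
Let $f=\ell^m$ be a product of powers of generic linear forms, let $d=|m|$, and let $D\geq\max m_i$. The Hilbert--Kunz multiplicity of $k[[x,y,z]]/(z^D-f)$ is
$$
d-\frac{d^2}{4D}+\frac{D}{4}\,\delta(m/D)^2,
$$
with $\delta$ as in Theorem \ref{generic}.
\end{corollary}
\begin{proof}
The ring is free over $k[[x,y]]$ on $1,z,\ldots ,z^{D-1}$. The ideal $(z^q)$ has basis $f^{\lceil (q-i)/D\rceil}z^i$ for $0\leq i<D$. So the colength of $(x^q,y^q,z^q)$, divided by $q^2$, tends to $D\varphi_I(m/D)$.
\end{proof}

Now let $E$ be arbitrary. Its lines may depend on the $t_i$, even inseparably.

\begin{proposition}
\label{genericfractal}
If $\ell_1,\ldots ,\ell_n$ are generic, then $\delta_E^2$ is a $p$-fractal for every quasiparabolic bundle $E$.
\end{proposition}
\begin{proof}
After a generic change of coordinate, the $t_i$ are algebraically independent over $\ff_p$. Complete them to a transcendence basis of $k$, and let $K$ be the separable closure of the field generated by that basis. The derivations $\partial/\partial t_i$ extend to $K$, so $\rho=n$. Since $k$ is purely inseparable over $K$, there is $q_0$ such that all $\alpha_i^{q_0}$ and $\beta_i^{q_0}$ lie in $K$. By Proposition \ref{height}, the peaks of $E$ of level greater than $q_0$ have height one.

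A peak $(q',c)$ of a magnification $E(q,b)$ gives a peak $(qq',q'b+c)$ of $E$ of the same height. Hence Lemma \ref{climb} applies to all magnifications with $q\geq q_0$. For those of gap less than $n$, the values at the vertices are integers between $0$ and $2n$, so only finitely many functions occur. There are finitely many magnifications with $q<q_0$, and Lemma \ref{criterion} concludes the proof.
\end{proof}

\section{Four points}
\label{sec-four}

Four points have a single cross-ratio, so they are either generic or can be moved into a finite field. In the second case we use the fact that the quasiparabolic bundles also depend on at most one parameter.

\begin{theorem}
\label{four}
Suppose $n\leq 4$. Over any field of characteristic $p$, the function $\delta_E^2$ is a $p$-fractal for every quasiparabolic bundle $E$. Thus $\varphi_I$ is a $p$-fractal for every ideal $I$ generated by two coprime forms.
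\end{theorem}
\begin{proof}
The restriction of a $p$-fractal to a face $w_i=0$ is a $p$-fractal, so by adding points we may assume $n=4$. If the cross-ratio is transcendental, apply Proposition \ref{genericfractal}. Otherwise choose the coordinate so that the $t_i$ are algebraic over $\ff_p$. Let $K$ be a finitely generated field over which the $t_i$, the bundle $E$ and its lines are defined. The algebraic closure $\ff_r$ of $\ff_p$ in $K$ is finite. Every magnification $E'$ is defined over $K$, and its underlying bundle splits over $K$.

Consider the $E'$ with gap $\gamma<4$, up to twist and isomorphism. If $\gamma=0$, the lines are four points of $\pp^1(K)$ modulo $PGL_2$. There are finitely many classes in which two points coincide, and the others are determined by a cross-ratio $u\in K$. If $\gamma\geq 1$, then by \eqref{aut} the class is determined by $\Sigma$ and a vector, up to scalars, in a space of dimension $\max(0,\#\Sigma-\gamma-1)$ defined over $\ff_r$. This dimension is at most one unless $\gamma=1$ and $\#\Sigma=4$. In that case a nonzero vector gives a parameter $u\in\pp^1(K)$.

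So, apart from finitely many classes, $E'$ belongs to one of two families defined over $\ff_r$, with parameter $u\in\pp^1(K)$. If $u$ is algebraic over $\ff_p$, it lies in the finite set $\pp^1(\ff_r)$. If $u$ and $u'$ are transcendental, the isomorphism $\ff_r(u)\cong\ff_r(u')$ identifies the corresponding members of a family, so they have the same function $\delta$. Only finitely many functions occur, and Lemma \ref{criterion} applies.
\end{proof}

\section{Moving one line at a time}
\label{sec-moves}

From now on the marked points will lie in a finite field, and only the lines will be transcendental. A quasiparabolic bundle $E$ of gap zero is, up to twist, a \emph{configuration} $s=(s_1,\ldots ,s_n)$ of points of $\pp^1(k)$ modulo $PGL_2(k)$. The function $\delta_E$ detects coincidences among these points:
\begin{equation}
\label{test}
\gamma\big(E(1,\eps_i+\eps_j)\big)=
\begin{cases}2&\mbox{if } s_i=s_j,\\ 0&\mbox{if } s_i\neq s_j.\end{cases}
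\end{equation}
Indeed, for $E=\Oo^2$ this subsheaf is $\Oo\oplus\Oo(-2)$ in the first case and $\Oo(-1)^2$ in the second.

Suppose that $E=\Oo^2$ and $s_i\neq s_j$. Take constant sections $e_1,e_2$ spanning $P_i,P_j$, and give the line $\langle e_1+ze_2\rangle$ the coordinate $z$. Let $r$ be a power of $p$ and $0\leq c<r$. Then $E(r,c\eps_i+c\eps_j)$ is isomorphic to $\Oo(-c)^2$, with basis
$$
\ell_j^c\,F_r^*e_1,\qquad \ell_i^c\,F_r^*e_2 .
$$
In this basis its lines at $t_i$ and $t_j$ are still $0$ and $\infty$. The coordinate $z_m$ of the line at any other point $t_m$ is replaced by
\begin{equation}
\label{step}
z_m^r\left(\frac{t_m-t_j}{t_m-t_i}\right)^{c}.
\end{equation}
We choose the points so that, for suitable $c$, just one of these factors differs from $1$.

\begin{lemma}
\label{points}
Assign distinct odd primes $\pi_{ij}\neq p$ to the two-element subsets $\{i,j\}$ of $\{1,\ldots ,n\}$. There exist a power $r$ of $p$, congruent to $1$ modulo each $\pi_{ij}$, and distinct $t_1,\ldots ,t_n\in\ff_r$, such that for $l\neq m$
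$$
(t_l-t_m)^{(r-1)/\pi_{ij}}\neq 1\quad\Longleftrightarrow\quad\{l,m\}=\{i,j\}.
$$
\end{lemma}
\begin{proof}
Let $L$ be the product of the primes. Take $r\equiv 1\pmod L$ large, and a character $\chi$ of $\ff_r^*$ of order $L$. Since $L$ is odd, $\chi(-1)=1$. It suffices that each $\chi(t_i-t_j)$ have order exactly $\pi_{ij}$.

Choose the points in succession. Given $t_1,\ldots ,t_m$, count the $t\in\ff_r$ for which $\chi(t-t_1),\ldots ,\chi(t-t_m)$ are prescribed $L$-th roots of unity, using orthogonality of characters. By Weil's estimate \cite[Theorem 5.41]{LN}, the sum over $t$ of $\chi(\prod(t-t_i)^{e_i})$ has absolute value at most $(m-1)\sqrt r$ when $0\leq e_i<L$ are not all zero. The count is thus $r/L^m+O(m\sqrt r)$, which is positive for large $r$.
\end{proof}

Fix such points. For distinct $i,j,m$, define the \emph{move} $(m;i,j)$ on configurations with $s_i\neq s_j$ as follows. In a coordinate for which $s_i=0$ and $s_j=\infty$, multiply $s_m$ by the root of unity
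$$
\zeta_{jm}:=(t_m-t_j)^{(r-1)/\pi_{jm}}\neq 1,
$$
and leave the other points fixed. By \eqref{step} and Lemma \ref{points}, the magnification $E(r,c\eps_i+c\eps_j)$ with $c=(r-1)/\pi_{jm}$ raises the configuration to the $r$-th power and then performs this move.

The moves are defined over $\ff_r$, so they commute with the $r$-th power map. By \eqref{compose}, a sequence of $\nu$ moves is \emph{carried out} by a pair $(Q,b)$ with $Q=r^\nu$, depending only on the sequence. This means that $E(Q,b)$ has gap zero, and that its configuration is obtained from that of $E$ by performing the moves and raising to the $Q$-th power, provided each move is defined. We may replace $Q$ by $rQ$ without changing $b$, since this amounts to starting with the magnification $E(r,0)$.

\begin{proposition}
\label{multiply}
Let $i,j,l,l',m$ be distinct. There is a sequence of moves with the following effect on any configuration in which $s_j=\infty$ and $s_i,s_j,s_l,s_{l'}$ are distinct: it multiplies $s_m-s_i$ by
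$$
(s_{l'}-s_i)^2/(s_l-s_i)^2
$$
and fixes all the other points.
\end{proposition}
\begin{proof}
Use the coordinate $z$ for which $(s_i,s_j,s_l)=(0,\infty ,1)$. The moves of $s_m$ relative to two of these three points act on $z$ by fixed elements of $PGL_2(\ff_r)$. They have finite order, so their products form a group $\Gamma$.

With $\zeta=\zeta_{jm}$, the moves $(m;i,j)$ and $(m;l,j)$ are $z\mapsto\zeta z$ and $z\mapsto\zeta z+1-\zeta$. Thus $\Gamma$ contains the translation by $1-\zeta$. By conjugation it contains the translations by all elements of $(1-\zeta)\ff_p[\zeta]=\ff_p(\zeta)$, in particular $z\mapsto z+1$. Exchanging $i$ and $j$ shows that it also contains $z\mapsto z/(z+1)$. These two maps generate the image of $SL_2(\ff_p)$, so $\Gamma$ contains $z\mapsto -1/z$. In the original coordinate this is
$$
s_m-s_i\mapsto -(s_l-s_i)^2/(s_m-s_i).
$$
Follow it by the same operation with $l'$ in place of $l$.
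\end{proof}

\section{The counterexamples}
\label{sec-counter}

Let $u$ be transcendental over $\ff_r$. Every configuration over $\ff_r(u)$ comes from an ideal defined over that field. Indeed, after a change of basis we can write $P_i=\langle(\alpha_i,1)\rangle$ for all $i$. Then take $U=y^n$, and take $V$ of degree $n$, monic in $x$, with $V(t_i,1)=-\alpha_i$.

\begin{theorem}
\label{five}
For every prime $p$ and every $n\geq 5$, there are a finite field $\ff_r$ of characteristic $p$, pairwise prime linear forms $\ell_1,\ldots ,\ell_n$ over $\ff_r$, and coprime forms $U,V\in\ff_r(u)[x,y]$, such that $\varphi_{(U,V)}$ is not a $p$-fractal.
\end{theorem}
\begin{proof}
Take the points of Lemma \ref{points}. Let $(U,V)$ and $E$ correspond to the configuration $(0,1,\infty ,u,1)$, completed by zeros if $n>5$. Proposition \ref{multiply} gives one sequence of moves which multiplies $s_5$ by $s_4^2$, and another which divides it by $s_4^2$.

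Carrying out the first sequence $j$ times gives a magnification $E_j$ of gap zero. Its first five lines are $(0,1,\infty ,v,v^{2j})$, where $v$ is a positive power of $u$. Let $(Q,b)$ carry out the second sequence $j'$ times. As $v$ is transcendental, the second and fifth lines of $E_j(Q,b)$ coincide exactly when $j=j'$. By \eqref{test},
$$
\delta_{E_j}\big((b+\eps_2+\eps_5)/Q\big)\neq 0\quad\Longleftrightarrow\quad j=j' .
$$
The functions $\delta_{E_j}$ are therefore pairwise distinct. Now apply Lemma \ref{criterion} and \eqref{colength}.
\end{proof}

For $\varphi_f$ the ideal has to be $(x,y)$, and all the exponents have to be proportional. The first requirement is met by the following form of the colon reduction of \cite[Proposition 3.4]{Teixeira}.

\begin{lemma}
\label{colon}
Let $(U,V)$ and $(U',V')$ be pairs of coprime forms of positive degree. Suppose that $(U',V')=(U,V)M$ for a homogeneous matrix $M$. Then $H:=\det M$ is nonzero, and for every $q$ and every nonzero form $G$,
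$$
\gamma(U'^q,V'^q,H^qG)=\gamma(U^q,V^q,G).
$$
\end{lemma}
\begin{proof}
View $M$ as a map $E'\to E$ compatible with the two surjections to $\Oo$. If $H=0$, then $M$ has the same kernel as $E'\to\Oo$, and so gives a nonzero map $\Oo\to E$. This is impossible because both summands of $E$ have negative degree.

Raising all entries to the $q$-th power reduces the identity to the case $q=1$. The adjugate matrix is an injection $E(-\dv H)\to E'$ of colength $\deg H$, and its composition with $(U',V')$ is $H\cdot(U,V)$. Its image lies in the inverse image of $\Oo(-\dv H)$, which has the same colength, so the two coincide. Hence it identifies the syzygy sheaves of $(U,V,G)$ and $(U',V',HG)$ up to twist.
\end{proof}

To meet the second requirement we repeat a single sequence of moves, which amounts to magnifying at a rational point. The aperiodic behavior comes from the classical example of Lech \cite{Lech}: for $e\geq 1$,
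\begin{equation}
\label{lech}
u^e+(1-u)^e=1\quad\Longleftrightarrow\quad e\mbox{ is a power of }p .
\end{equation}
To see this, extract $p$-th roots until $p\nmid e$ and look at the coefficient of $u$.

\begin{theorem}
\label{binary}
For every prime $p$ there are a finite field $\ff_r$ of characteristic $p$ and a homogeneous polynomial $f\in\ff_r(u)[x,y]$ such that $\varphi_f$ is not a $p$-fractal.
\end{theorem}
\begin{proof}
Take six points as in Lemma \ref{points}, and let $(U,V)$ correspond to the configuration
$$
(0,\ 1,\ \infty ,\ u,\ u^p,\ u^p).
$$
By two applications of Proposition \ref{multiply}, some sequence of moves multiplies $s_5$ by $s_4^2$ and $s_6-1$ by $(1-s_4)^2$. Let $(Q,b)$ carry it out. Enlarging $Q$, we may assume that $Q\geq 3$ and that $w^*:=b/(Q-1)$ satisfies $|w^*|\leq 1/4$. Put
$$
c_j:=(Q^j-1)/(Q-1).
$$
The $j$-fold repetition is carried out by $(Q^j,c_jb)$. With $v=u^{Q^j}$, it leads to the configuration
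$$
\big(0,\ 1,\ \infty ,\ v,\ v^{p+2j},\ 1-(1-v)^{p+2j}\big).
$$
By \eqref{test} and \eqref{lech},
\begin{equation}
\label{hits}
\gamma_j:=\gamma\big(U^{Q^j},V^{Q^j},\ell^{c_jb}\ell_5\ell_6\big)=
\begin{cases}2&\mbox{if $p+2j$ is a power of $p$,}\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
The first case occurs infinitely often, at ever larger intervals, so $(\gamma_j)$ is not eventually periodic.

We now construct $f$. Choose $q_1$ such that $\ell_5^{q_1}$ and $\ell_6^{q_1}$ belong to the ideal $(U,V)$. Write $(\ell_5^{q_1},\ell_6^{q_1})=(U,V)M$ with $M$ homogeneous over $\ff_r(u)$, and put $h=\det M$. Choose $q_2\geq 4(2q_1+\deg h+1)$, and set
$$
H:=(\ell_5\ell_6)^{q_2-q_1}h,\qquad f:=H^{Q-1}\ell^b,\qquad N:=q_2(Q-1).
$$
The form $H$ is the determinant of a matrix expressing $(\ell_5^{q_2},\ell_6^{q_2})$ in terms of $(U,V)$. Since $\ell_5,\ell_6$ is a basis of the linear forms, Lemma \ref{colon} gives
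\begin{equation}
\label{transfer}
\gamma\big(x^q,y^q,H^{Q^j}\ell^{c_jb}\ell_5\ell_6\big)=\gamma_j\qquad\mbox{for }q=q_2Q^j .
\end{equation}

Add the zeros of $h$ to the marked points, and identify exponent vectors with divisors on $X$. (One of the new points may be at infinity, which does not affect the definition of the gap.) Let $\delta$ be the syzygy gap fractal of $(x,y)$ for this larger set, defined for all nonnegative exponents. Put $Z=\eps_5+\eps_6$ and
$$
T:=\frac{\dv f}{N}=\frac{\dv H+w^*}{q_2}.
$$
Our choice of $q_2$ gives $|T-Z|\leq 1/4$. For $q=q_2Q^j$ we have $qT=Q^j\dv H+c_jb+w^*$. Therefore $(q+1)T$ is at distance at most $|w^*|+|T-Z|\leq 1/2$ from the divisor $Q^j\dv H+c_jb+Z$ occurring in \eqref{transfer}. By the Lipschitz bound,
\begin{equation}
\label{near}
\Big|\,q\,\delta\Big(\frac{q+1}{q}\,T\Big)-\gamma_j\Big|\leq\frac12 .
\end{equation}

Let $\psi(\theta):=\delta(\theta\dv f)$ for $\theta\in[0,1]$. By \eqref{colength}, $4\varphi_f-\psi^2$ is a polynomial. Consider the functions
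$$
\psi_j(\theta):=q\,\psi\big((c_j+\theta)/q\big),\qquad q=q_2Q^j,\quad \theta\in[0,1].
$$
As $c_{j+1}=Qc_j+1$, each of them determines the next one:
\begin{equation}
\label{next}
\psi_{j+1}(\theta)=Q\,\psi_j\big((1+\theta)/Q\big).
\end{equation}
The number $\theta_0:=(q_2+1)/N$ lies in $[0,1]$ and satisfies $c_j+\theta_0=(q+1)/N$. So \eqref{near} says that $|\psi_j(\theta_0)-\gamma_j|\leq 1/2$. In view of \eqref{hits}, $\psi_j$ determines $\gamma_j$. The Lipschitz bound also gives $0\leq\psi_j\leq 3+\deg f$, and $q'\psi_j(a/q')$ is a gap, hence an integer, for all $q'$ and $a$.

Suppose $\varphi_f$ were a $p$-fractal. The $\psi_j^2$ would then lie in a finite-dimensional space. By Lemma \ref{finite} and continuity, there would be only finitely many distinct $\psi_j$. By \eqref{next} the sequence $(\psi_j)$ would be eventually periodic, and so would $(\gamma_j)$. This contradicts \eqref{hits}.
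\end{proof}

\begin{thebibliography}{99}

\bibitem{BST}
M. Blickle, K. Schwede, K. Tucker. $F$-signature of pairs: continuity, $p$-fractals and minimal log discrepancies. {\em J. London Math. Soc.} {\bf 87} (2013), 802--818.

\bibitem{Brenner}
H. Brenner. The rationality of the Hilbert--Kunz multiplicity in graded dimension two. {\em Math. Ann.} {\bf 334} (2006), 91--110.

\bibitem{Han}
C. Han. {\em The Hilbert--Kunz function of a diagonal hypersurface}. Ph.D. thesis, Brandeis University (1991).

\bibitem{HT}
D. Hern\'andez, P. Teixeira. $F$-threshold functions: syzygy gap fractals and the two-variable homogeneous case. {\em J. Symbolic Comput.} {\bf 80} (2017), 451--483.

\bibitem{Heu}
V. Heu. Stability of rank $2$ vector bundles along isomonodromic deformations. {\em Math. Ann.} {\bf 344} (2009), 463--490.

\bibitem{Lech}
C. Lech. A note on recurring series. {\em Ark. Mat.} {\bf 2} (1953), 417--421.

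\bibitem{LN}
R. Lidl, H. Niederreiter. {\em Finite Fields}. Second edition, Cambridge University Press (1997).

\bibitem{LSS}
F. Loray, M.-H. Saito, C. Simpson. Foliations on the moduli space of rank two connections on the projective line minus four points. ArXiv preprint (2010).

\bibitem{MonskyQuartic}
P. Monsky. On the Hilbert--Kunz function of $z^D-p_4(x,y)$. {\em J. Algebra} {\bf 291} (2005), 350--372.

\bibitem{MonskyMason}
P. Monsky. Mason's theorem and syzygy gaps. {\em J. Algebra} {\bf 303} (2006), 373--381.

\bibitem{MT1}
P. Monsky, P. Teixeira. $p$-Fractals and power series I. Some $2$ variable results. {\em J. Algebra} {\bf 280} (2004), 505--536.

\bibitem{MT2}
P. Monsky, P. Teixeira. $p$-Fractals and power series II. Some applications to Hilbert--Kunz theory. {\em J. Algebra} {\bf 304} (2006), 237--255.

\bibitem{Teixeira}
P. Teixeira. Syzygy gap fractals I. Some structural results and an upper bound. {\em J. Algebra} {\bf 350} (2012), 132--162.

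\bibitem{Trivedi}
V. Trivedi. Semistability and Hilbert--Kunz multiplicities for curves. {\em J. Algebra} {\bf 284} (2005), 627--644.

\bibitem{Truong}
H. L. Truong. Monsky's nodal cubic and the arithmetic of Frobenius invariants. Preprint arXiv:2611.30790 (2026).

\end{thebibliography}

\end{document}
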